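# Liouville's theorem for triangulations beyond the Delaunay condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinkall and Springborn proved that in dimension $n\ge3$, discretely conformally equivalent triangulated domains are Möbius equivalent if both are locally Delaunay. We remove both Delaunay hypotheses when one of the two triangulations is generic. In particular, the discrete Liouville theorem holds for every generic triangulation of a connected open set. We also determine exactly which generic domains with boundary admit only Möbius conformal maps. Without genericity, we prove a maximum principle that needs only one Delaunay triangulation and yields a strict generalization of the Pinkall–Springborn theorem. Finally, we show that if both genericity and the Delaunay condition are dropped, the theorem fails arbitrarily far from the boundary.

## 1. Introduction

Throughout, $n\ge 3$. A *complex* $K$ is a locally finite geometric simplicial complex in $\mathbb R^n$, with vertex set $V$. We write $L_v$ for the link of a vertex $v$, and $\mathrm{St}(v)$ for the set consisting of $v$ and its neighbours. A vertex is *interior* if its closed star is a neighbourhood of it, and a *boundary vertex* otherwise. It is *deep* if it and all its neighbours are interior. A vertex set is *connected* if it induces a connected subgraph.

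A map $\phi:V\to\mathbb R^n$ is *conformal* if there is $u:V\to\mathbb R$ with
$$|\phi(a)-\phi(b)|^2=e^{u(a)+u(b)}|a-b|^2\tag{1}$$
for every edge $ab$. It is a *conformal equivalence* $K\to K'$ if it is also a combinatorial isomorphism onto a complex $K'$. In that case it preserves interior vertices, by invariance of domain. It is *Möbius on* $W\subseteq V$ if it agrees on $W$ with a Möbius transformation, and *Möbius* if this holds for $W=V$.

Following [PS], a *discrete domain* is a pure $n$-dimensional complex in which every $n$-simplex has an interior vertex and the interior vertices form a connected set. It is *locally Delaunay* if the open circumball of each $n$-simplex contains no vertex of an $n$-simplex sharing a facet with it.

### Previous results

To my knowledge, the strongest discrete Liouville theorem for $n\geq3$ is the following.

**Theorem (Pinkall–Springborn [PS]).** *A conformal equivalence between two locally Delaunay discrete domains is Möbius.*

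In dimension two there are global rigidity theorems for triangulations of the whole plane, due to Dai and Wu [DW] and, in full Delaunay generality, to Luo, Luo and Rao [LLR]. These, like the maximum principle in [DW], assume that both triangulations are Delaunay.

For $n\ge4$, the Euclidean global rigidity theorem of Cruickshank, Jackson and Tanigawa [CJT] can replace Cauchy's theorem in the proof of [PS] at a generic vertex star whose link is $(n+1)$-connected. For $n=3$ this does not work: no link with more than four vertices is generically globally rigid.

### New results

Call $K$ *generic* if the coordinates of its vertices are algebraically independent over $\mathbb Q$. Nothing generic is ever assumed about $K'$.

**Theorem A.** *Let $K$ be a generic complex and $\phi:K\to K'$ a conformal equivalence. For every connected set $D$ of deep vertices, $\phi$ is Möbius on $\bigcup_{v\in D}\mathrm{St}(v)$. In particular, if $K$ triangulates a connected open subset of $\mathbb R^n$, then $\phi$ is Möbius.*

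For a fixed finite combinatorial type, the vertex positions for which this conclusion fails form a semialgebraic set over $\mathbb Q$ with no generic point. They therefore lie in a proper algebraic subset.

The next theorem includes the boundary, and allows maps that fold or overlap.

**Theorem B.** *Let $K$ be a generic discrete domain. Every conformal map $V\to\mathbb R^n$ is Möbius if and only if both of the following hold:*

1. *no set of at most $n+1$ vertices disconnects the graph of $K$;*
2. *if $n=3$, then $K$ has at least two interior vertices or has exactly five vertices.*

The third theorem assumes no genericity. Write $|T'|$ for the scale factor of a Möbius transformation $T$, with $1/|T'|=0$ at the pole.

**Theorem C.** *Let $K$ be a locally Delaunay discrete domain and $\phi:K\to K'$ a conformal equivalence onto an arbitrary complex. Each of the following conditions implies that $\phi$ is Möbius.*

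1. *For some Möbius transformation $T$, the function $e^u/|T'|$ attains its maximum over $V$ at an interior vertex.*
2. *There is a discrete domain $K_0\subseteq K$, containing all boundary vertices and all but finitely many vertices of $K$, whose image in $K'$ is locally Delaunay.*

The Pinkall–Springborn theorem is the case $K_0=K$. For a finely triangulated ball, part 2 needs the Delaunay condition on $K'$ only in a collar of the boundary.

Genericity cannot be deleted from Theorem A, however many boundary layers are discarded.

**Proposition D.** *For every $n\ge3$ and $k\geq 1$ there are a conformal equivalence $\phi:K\to K'$ of finite complexes and a vertex $v$ such that all vertices within graph distance $k$ of $v$ are interior, but $\phi$ is not Möbius on $\mathrm{St}(v)$.*

These examples are finite. I do not decide whether genericity is needed for triangulations of open sets.

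## 2. Preliminaries

### The light cone and inverted links

Fix a conformal map $\phi$ with factor $u$. Give $\mathbb R^n\times\mathbb R^2$ the Lorentz form
$$\langle(\xi,s,t),(\xi',s',t')\rangle=st'+s't-2\,\xi\cdot\xi'.$$
Its linear isometries, the *Lorentz maps*, act on null lines as the Möbius transformations. Define null vectors
$$x_a=(a,1,|a|^2),\qquad y_a=e^{-u(a)}\big(\phi(a),1,|\phi(a)|^2\big).$$
Call a pair of vertices $a,b$ *preserved* if it satisfies (1), that is, if $\langle x_a,x_b\rangle=\langle y_a,y_b\rangle$. Call a vertex set *preserved* if all its pairs are.

A Möbius transformation satisfies $|Ta-Tb|^2=|T'(a)||T'(b)||a-b|^2$, and (1) determines $u$ on any triangle. This gives:

**(M)** If $\phi=T$ on a union $W$ of vertex sets of triangles of $K$, then $e^u=|T'|$ on $W$ and $W$ is preserved.

As in [PS], we invert at an interior vertex $v$. For vertices $a$ of $L_v$ put
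$$p_a=\frac{a-v}{|a-v|^2},\qquad q_a=e^{u(v)}\frac{\phi(a)-\phi(v)}{|\phi(a)-\phi(v)|^2}.$$
Then
$$|p_a-p_b|^2=\frac{\langle x_a,x_b\rangle}{|a-v|^2|b-v|^2},\qquad |q_a-q_b|^2=\frac{\langle y_a,y_b\rangle}{|a-v|^2|b-v|^2}.\tag{2}$$
So a pair $a,b$ in $L_v$ is preserved exactly when $|p_a-p_b|=|q_a-q_b|$. If $K$ is generic, so is $p$.

### Quoted results

Two configurations of a graph in $\mathbb R^n$ are *equivalent* if they have the same edge lengths, and *congruent* if all pairwise distances agree. A graph on $m\ge n+1$ vertices is *rigid* if the Jacobian of its squared edge lengths has generic rank $nm-\binom{n+1}2$. It is *globally rigid* if every configuration equivalent to a generic one is congruent to it. The union of two globally rigid graphs sharing at least $n+1$ vertices is globally rigid.

**(R1)** The graph of a triangulated 2-sphere is rigid in $\mathbb R^3$ [G]. It has only $3m-6$ edges, so for $m\geq5$ each generic configuration has an equivalent, non-congruent one [H].

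**(R2)** For $n\ge4$, the graph of a triangulated $(n-1)$-sphere is globally rigid in $\mathbb R^n$ if it is $(n+1)$-connected [CJT].

**(R3)** A 4-connected triangulation of the 2-sphere becomes globally rigid in $\mathbb R^3$ when any new edge is added [JT].

**(R4)** Let $a,c$ lie in a rigid induced subgraph $H_0$ of a graph $H$, and be joined by a path whose inner vertices lie outside $H_0$. If $H+ac$ is globally rigid, then so is $H$ [JV, Corollary 4.2 and Lemma 3.2(b)].

**(R5)** Let $\Pi\subset\mathbb R^n$ be a convex $n$-polytope with vertices $\pi_j$. Its Wachspress coordinates $\alpha_j:\Pi\to[0,1]$ are continuous, are positive in the interior, and satisfy $\sum\alpha_j=1$ and $\sum\alpha_j(\xi)\pi_j=\xi$. Suppose points $r_j$ satisfy $|r_i-r_j|\le|\pi_i-\pi_j|$ for all edges of $\Pi$. Then, with the $\alpha_j$ evaluated at any interior point,
$$\sum_{i,j}\alpha_i\alpha_j|r_i-r_j|^2\le\sum_{i,j}\alpha_i\alpha_j|\pi_i-\pi_j|^2.$$
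Equality implies that $r_j=A\pi_j$ for an affine map $A$ preserving all edge lengths. This is Winter's theorem [W, Theorem 3.2], which builds on work of Izmestiev.

## 3. Tame sets

In Sections 3–6, $K$ is generic. Any $n+2$ of the vectors $x_a$ then form a basis. Any $n+1$ of them span a hyperplane that contains a timelike vector and is therefore nondegenerate.

A *base* is a preserved set $S$ of $n+1$ vertices. By Witt's theorem, exactly two Lorentz maps send $x_s$ to $y_s$ for all $s\in S$. They differ by the reflection $R$ in the span of the $x_s$. If $\nu$ is a normal vector of this span and $a,b\notin S$, possibly with $a=b$, then
$$\langle x_a,Rx_b\rangle-\langle x_a,x_b\rangle=-2\,\frac{\langle x_a,\nu\rangle\langle x_b,\nu\rangle}{\langle\nu,\nu\rangle}\ne0.\tag{3}$$

If $W$ is preserved and $|W|\ge n+2$, comparison of Gram matrices gives a unique Lorentz map $T_W$ with $T_Wx_a=y_a$ on $W$. Thus $\phi$ is Möbius on $W$.

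For finite $W\subseteq V$, let $\mathbb F_W$ be the field of real numbers algebraic over the field generated by the coordinates of the points of $W$. We use two facts.

* If $b\notin W$, the $n+2$ coordinates of $x_b$ are linearly independent over $\mathbb F_W$.
* The fields $\mathbb F_{W_1}$ and $\mathbb F_{W_2}$ are linearly disjoint over $\mathbb F_{W_1\cap W_2}$. Indeed, they are free over this field, and they are regular extensions of it because it is algebraically closed in each of them [L, Ch. VIII, §4]. In particular, $\mathbb F_{W_1}\cap\mathbb F_{W_2}=\mathbb F_{W_1\cap W_2}$.

Call a finite set $W$ *tame* if $\langle y_a,y_b\rangle\in\mathbb F_W$ for all $a,b\in W$. Finite preserved sets are tame. By the second fact, the intersection of two tame sets is tame.

**Lemma 1.** *Let $S$ be a base.*

1. *The union of two tame sets containing $S$ is tame.*
2. *Let $W\supseteq S$ be tame, let $b\notin W$, and let $S\cup\{b\}$ be preserved. Then the vertices of $W$ that form a preserved pair with $b$ form a preserved set.*
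3. *Let $W_1,W_2$ be tame with $W_1\cap W_2=S$. If $a\in W_1\setminus S$ and $b\in W_2\setminus S$ form a preserved pair, then $S\cup\{b\}$ is tame.*

*Proof.* Take a Lorentz map $T$ with $Tx_s=y_s$ on $S$, and put $z_a=T^{-1}y_a$. We claim that a finite set $W\supseteq S$ is tame if and only if all $z_a$, $a\in W$, have coordinates in $\mathbb F_W$.

The condition is clearly sufficient. Conversely, let $W$ be tame and $a\in W$. The numbers $\langle z_a,x_s\rangle$ lie in $\mathbb F_W$, so the orthogonal projection $z_a^0$ of $z_a$ to the span of the $x_s$ is defined over $\mathbb F_W$. Write $z_a=z_a^0+c\nu$, with $\nu$ defined over $\mathbb F_S$. Since $z_a$ is null, $c^2\in\mathbb F_W$, and so $c\in\mathbb F_W$. This proves the claim, and part 1 follows.

For part 2, choose $T=T_{S\cup\{b\}}$. If $a\in W$ forms a preserved pair with $b$, then $\langle z_a-x_a,x_b\rangle=0$. This is a linear relation over $\mathbb F_W$ among the coordinates of $x_b$. Hence $z_a=x_a$, that is, $y_a=Tx_a$, for every such $a$.

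For part 3, write the equation $\langle z_a,z_b\rangle=\langle x_a,x_b\rangle$ as
$$\sum_{k=1}^{n+2}\alpha_k\beta_k=\sum_{k=1}^{n+2}\xi_k\eta_k.$$
Here $\alpha_k,\xi_k\in\mathbb F_{W_1}$ are the coordinates of $z_a,x_a$, and $\beta_k,\eta_k\in\mathbb F_{W_2}$ are the coefficients of the linear forms $\langle\cdot,z_b\rangle,\langle\cdot,x_b\rangle$. By linear disjointness, the equation holds in $\mathbb F_{W_1}\otimes_{\mathbb F_S}\mathbb F_{W_2}$.

The $\xi_k$ are linearly independent over $\mathbb F_S$. Applying functionals dual to them shows that each $\eta_k$ lies in the $\mathbb F_S$-span of the $\beta_j$. The $n+2$ numbers $\eta_k$ are also linearly independent, so the two spans coincide. Hence $z_b$ is defined over $\mathbb F_{S\cup\{b\}}$, and the claim applies. ∎

## 4. Blocks

Suppose a set $\tau$ of at most $n$ vertices disconnects the graph of a triangulated $(n-1)$-sphere. By Alexander duality, the subcomplex induced on $\tau$ has nonzero reduced cohomology in degree $n-2$. So $|\tau|=n$, and this subcomplex is the boundary $\partial\tau$ of a simplex. Call such a $\tau$ a *cut*.

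Let $v$ be interior and let $\tau$ be a cut of $L_v$. Radial projection from $v$ takes $\partial\tau$ to the boundary of a spherical simplex, so $\partial\tau$ divides $L_v$ into two balls. Capping each ball with a new facet $\tau$ gives two smaller triangulated spheres. The same argument applies to these, with the new facet realized as the discarded ball. We repeat until no cuts remain, and call the resulting spheres the *pieces* of $L_v$. They have the following properties.

* Each piece is the boundary of an $n$-simplex or is $(n+1)$-connected.
* Each facet of $L_v$ lies in exactly one piece. All faces of pieces of dimension at most $n-2$, in particular all edges, belong to $L_v$.
* The pieces form a tree, in which adjacent pieces share the $n$ vertices of a cut.

A *block with apex $v$* is a set $Q=\{v\}\cup V(P)$, where $P$ is a piece of $L_v$. It has at least $n+2$ vertices.

**Lemma 2.** *Every block is tame, and so is $\mathrm{St}(v)$ for every interior $v$. If the block $Q=\{v\}\cup V(P)$ is not preserved, then $n=3$, $P$ is 4-connected (so $|Q|\geq 6$), and:*

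1. *the only preserved pairs of distinct vertices of $P$ are its edges, and $Q$ contains no preserved set of five vertices;*
2. *there is no tame set $W$ with $v\in W\subsetneq Q$ and $|W|\ge5$;*
3. *$P$ contains no interior vertex of $K$.*

*Proof.* By (2), $p$ and $q$ are equivalent on $P$. If $P$ is the boundary of a simplex, then $Q$ is preserved. If $n\ge4$, the same holds for the other pieces by (R2).

It remains to consider $n=3$ and a 4-connected $P$, with $m$ vertices. By (R1), the squared edge lengths generate a field of transcendence degree $3m-6$. The squared distances among any $m$ points of $\mathbb R^3$ generate a field of transcendence degree at most $3m-6$. Hence all $|q_a-q_b|^2$ with $a,b\in V(P)$ are algebraic over the squared edge lengths, and $Q$ is tame by (2).

In every dimension, the blocks of adjacent pieces share a base $\tau\cup\{v\}$. So $\mathrm{St}(v)$ is tame by Lemma 1(1).

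Now suppose $Q$ is not preserved. The planar graph $P$ contains no $K_4$. Otherwise a fifth vertex would lie in one of the four regions of that $K_4$, and a triangle would disconnect $P$.

*Part 1.* A preserved non-edge would make $Q$ preserved, by (R3). The second assertion follows because $P$ contains no $K_4$.

*Part 2.* Suppose $W$ is such a set. Put $U=W\setminus\{v\}$ and $Z=V(P)\setminus U\neq\emptyset$. Let $P^*$ be the graph obtained by gluing two copies of $P$ along $U$.

We first show that $P^*$ is globally rigid. The neighbours in $U$ of a component of $P[Z]$ either make up all of $U$ or disconnect $P$. So there are at least four of them, and two of them, $a$ and $c$, are non-adjacent. The graph $P^*+ac$ is a union of two copies of $P+ac$ sharing at least four vertices. It is therefore globally rigid by (R3). The first copy of $P$ is rigid, and $a,c$ are joined by a path through the second copy of $Z$. By (R4), $P^*$ is globally rigid.

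Next we extend $p$ and $q$ to $P^*$. Let $\mathcal A$ be the set of $\tilde p\in(\mathbb R^3)^Z$ such that the configuration $(p|_U,\tilde p)$ of $P$ is equivalent to some $\tilde q$ with $\tilde q|_U$ congruent to $q|_U$. Since $W$ is tame, $p|_U$ and the squared distances in $q|_U$ are defined over $\mathbb F_W$. By the Tarski–Seidenberg theorem, $\mathcal A$ is described by sign conditions on finitely many nonzero polynomials over $\mathbb F_W$.

The set $\mathcal A$ contains $p|_Z$, whose coordinates are algebraically independent over $\mathbb F_W$. None of the polynomials vanishes there, so $\mathcal A$ contains a neighbourhood of $p|_Z$. Choose $\tilde p\in\mathcal A$ with coordinates algebraically independent over $\mathbb F_Q$. Move the corresponding $\tilde q$ by an isometry so that it agrees with $q$ on $U$.

Using $\tilde p$ and $\tilde q$ on the second copy of $Z$, we obtain equivalent configurations of $P^*$, the first of which is generic. They are therefore congruent. By (2), $Q$ is preserved, a contradiction.

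*Part 3.* Suppose $w\in V(P)$ is interior. The tame set $Q\cap\mathrm{St}(w)$ contains $v$, $w$ and at least four further vertices. By part 2 it equals $Q$. By part 1, $w$ is then adjacent in $P$ to every other vertex of $P$. Together with a triangle of $P$ that avoids $w$, this gives a $K_4$, a contradiction. ∎

## 5. Paths force preserved pairs

Fix a connected set $I$ of interior vertices, and put $V_I=\bigcup_{v\in I}\mathrm{St}(v)$. In this section all blocks have their apex in $I$.

Call two blocks *neighbours* if they share a base containing both apexes. Any two blocks are joined by a chain of neighbours. For equal apexes this follows from the tree of pieces. For adjacent apexes $v,w$, an $n$-simplex containing the edge $vw$ lies in a block with apex $v$ and in a block with apex $w$.

**Lemma 3.** *Let $W$ be a tame set containing a block. If an edge path with vertices in $V_I$ has its two ends, and no other vertex, in $W$, then its ends form a preserved pair.*

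*Proof.* For tame sets $X\subseteq X^+$, let $N$ be the set of vertices of $X$ that form a preserved pair with some vertex of $X^+\setminus X$. Call the extension *clean* if $N$ is preserved.

Suppose a tame set $X$ contains a neighbour of a block $Q$. We claim that $X\cup Q$ is reached from $X$ by clean extensions. Let $S\subseteq X\cap Q$ be a base containing the apex of $Q$. We may assume $Q\not\subseteq X$.

If $Q$ is preserved, add the vertices of $Q\setminus X$ one at a time. Each step is clean by parts 1 and 2 of Lemma 1.

If $Q$ is not preserved, Lemma 2(2) applied to the tame set $X\cap Q$ gives $X\cap Q=S$. No $a\in X\setminus S$ forms a preserved pair with any $b\in Q\setminus S$. Otherwise $S\cup\{b\}$ would be tame by Lemma 1(3), contrary to Lemma 2(2). The set $X\cup Q$ is tame and $N\subseteq S$, so this extension is clean. The claim is proved.

There is consequently a chain of clean extensions $W=W_0\subseteq\dots\subseteq W_m$ such that $W_m$ contains the path. Regard the path as a sequence in which consecutive pairs are preserved, and delete its terms in $W_m\setminus W_{m-1}$. The two terms flanking each deleted run form a preserved pair, by cleanness. So consecutive pairs are still preserved. Repeating this down to $W_0$ leaves only the two ends. ∎

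**Lemma 4.** *Let $Q_1,Q_2$ be preserved blocks containing a common base $S$. If an edge path with vertices in $V_I\setminus S$ joins $Q_1\setminus S$ to $Q_2\setminus S$, then $T_{Q_1}=T_{Q_2}$.*

*Proof.* Take a shortest such path, with ends $a\in Q_1$ and $b\in Q_2$, possibly equal. Its inner vertices avoid the tame set $Q_1\cup Q_2$, so $a,b$ is preserved by Lemma 3. If $T_{Q_1}\ne T_{Q_2}$, then $T_{Q_2}=T_{Q_1}R$. This gives $\langle x_a,x_b\rangle=\langle y_a,y_b\rangle=\langle x_a,Rx_b\rangle$, contradicting (3). ∎

## 6. Proofs of Theorems A and B

### Proof of Theorem B

*Sufficiency.* Let $I$ be the set of all interior vertices, so that $V_I=V$. Suppose a block $Q$ is not preserved. Then $n=3$ and $|Q|\ge6$.

If $Q=V$, then $K$ has only one interior vertex by Lemma 2(3), contrary to condition 2. Otherwise, take a component of the graph with $Q$ removed, and let $N$ be its set of neighbours in $Q$. Either $N=Q$ or $N$ disconnects the graph, so $|N|\ge5$. By Lemma 3, $N$ is preserved, contrary to Lemma 2(1).

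Thus all blocks are preserved. By condition 1 and Lemma 4, neighbouring blocks have the same Lorentz map. Hence $\phi$ is Möbius.

*Necessity of condition 1.* Suppose $V=A\sqcup S\sqcup B$, where $|S|\le n+1$, both $A$ and $B$ are nonempty, and no edge joins $A$ to $B$. Complete $S$ to $n+1$ points with auxiliary generic points if necessary. Let $J$ be the inversion in the sphere through these points. By genericity, its centre is not a vertex.

Let $\phi$ be the identity on $A\cup S$ and $J$ on $B\cup S$. This map is conformal, because $|J'|=1$ on $S$. By (3), a pair in $A\times B$ is not preserved. By (M), $\phi$ is not Möbius.

*Necessity of condition 2.* If it fails, then $n=3$ and $K$ is the star of a vertex $v$ whose link has at least five vertices. By (R1), $p$ has an equivalent, non-congruent configuration $q$. Translate $q$ to avoid $0$, and set
$$\phi(v)=0,\qquad u(v)=0,\qquad\phi(a)=\frac{q_a}{|q_a|^2},\qquad e^{u(a)}=\frac{|p_a|^2}{|q_a|^2}.\tag{4}$$
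This map is conformal. By (2) and (M), it is not Möbius. ∎

### Proof of Theorem A

The stars of adjacent interior vertices share at least $n+2$ vertices. It therefore suffices to show that $\mathrm{St}(v)$ is preserved for each deep vertex $v$. Take $I=\mathrm{St}(v)$. By Lemma 2(3), all blocks with apex $v$ are preserved.

**Step 1: cuts that are not simplices of $K$.** Let adjacent pieces $P_1,P_2$ of $L_v$ share a cut $\tau\notin K$. Put $S=\tau\cup\{v\}$ and choose $a\in\tau$.

The vertex $a$ is interior, so $L_a$ is a sphere. If $S\setminus\{a\}$ disconnected $L_a$, it would be a cut. Then $\tau\setminus\{a\}$ would be a face of $L_a$, giving $\tau\in K$. So the graph of $L_a$ stays connected when $S$ is removed.

In each $P_i$, the vertex $a$ has at least $n$ neighbours, hence a neighbour outside $\tau$. These two neighbours are joined by a path in $L_a$ avoiding $S$. By Lemma 4, the two blocks have the same Lorentz map.

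**Step 2: chambers.** Delete from the tree of pieces all edges whose cut is a simplex of $K$. Call the remaining components *chambers*. By Step 1 and (2), each chamber $M$ has a Euclidean isometry $F_M$ with $F_M(p_a)=q_a$ at all its vertices.

For $r=p$ and for $r=q$, the cones over the simplices $r(\sigma)$, $\sigma\in L_v$, form a complete simplicial fan. For an oriented simplex put
$$\det\nolimits_r[a_1,\dots,a_n]=\det(r_{a_1},\dots,r_{a_n}),$$
and extend linearly to chains. Orient $L_v$, and reflect $K'$ if necessary, so that $\det_p$ and $\det_q$ are positive on all facets of $L_v$.

Let $[M]$ be the sum of the fundamental cycles of the pieces in $M$. It consists of some facets of $L_v$ and some cuts $\tau_1,\dots,\tau_k\in K$. Each $\tau_i$ replaces a ball $B_i\subset L_v$ with the same oriented boundary, and these balls have disjoint interiors. On cycles, $\det_r$ is translation invariant, being $n!$ times the signed enclosed volume. Hence
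$$\det\nolimits_q[M]=\det(F_M)\,\det\nolimits_p[M].\tag{5}$$

**Step 3: both volumes are positive.** We prove $\det_p[M]>0$ without using genericity. The same proof, applied to $K'$, gives $\det_q[M]>0$.

Every $n$-element subset of $\tau_i\cup\{v\}$ is a simplex of $K$. These simplices form an embedded $(n-1)$-sphere, which cannot lie in a hyperplane. So $\tau_i\cup\{v\}$ is affinely independent, and $p(\tau_i)$ spans a full-dimensional simplicial cone $C_i$.

The cone over $p(B_i)$ is either $C_i$ or the closure of its complement. The second case occurs for at most one $i$, since the complements of two simplicial cones always overlap. If it never occurs, every term of $\det_p[M]$ is positive.

Suppose it occurs for $i=1$. Then $\tau_1$ is the only negative term, and the cones over the other simplices of $[M]$ tile $C_1$. The chamber has at least one vertex $a\notin\tau_1$. For every such $a$, the direction $a-v$ lies in the interior of $C_1$.

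The edge $va$ is disjoint from the simplex $\tau_1\in K$. So $a$ lies in the interior of $\operatorname{conv}(\tau_1\cup\{v\})$, and hence in its open circumball. After inversion, this says that the hyperplane through $p(\tau_1)$ strictly separates $p_a$ from $0$. The pyramids with apex $0$ over the positive simplices therefore cover the pyramid over $p(\tau_1)$ and have strictly greater total volume. Thus $\det_p[M]>0$.

By (5), every $F_M$ preserves orientation. The isometries of adjacent chambers agree on $n$ affinely independent points, so they coincide. Hence $p$ and $q$ are congruent, and $\mathrm{St}(v)$ is preserved. ∎

*Remark.* "Deep" cannot be replaced by "interior". Let $p$ be a generic simplex containing $0$, with a very low generic pyramid erected on one facet. Let $q$ be obtained by reflecting the pyramid inwards. Both surfaces are star-shaped about $0$, so (4) gives a non-Möbius conformal equivalence of two vertex stars.

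## 7. Proof of Theorem C

We no longer assume genericity. The next lemma adapts Winter's comparison of combinatorially equivalent convex polytopes [W]. A degree condition replaces the convexity of the target.

**Lemma 5.** *Let $\Pi\subset\mathbb R^n$ be a convex $n$-polytope and $z\in\mathbb R^n$. Let $F:\partial\Pi\to\mathbb R^n\setminus\{0\}$ be isometric on each simplex of a triangulation of $\partial\Pi$, with nonzero degree about $0$. Suppose $|F(\xi)|\ge|\xi-z|$ at all vertices of the triangulation. Then $F$ is the restriction of an isometry that takes $z$ to $0$.*

*Proof.* The function $|F(\xi)|^2-|\xi-z|^2$ is affine on each simplex, so it is nonnegative on $\partial\Pi$. Also, $F$ is 1-Lipschitz on each facet of $\Pi$.

We record one consequence. Suppose $F$ agrees with an isometry $A$ at points $\xi_j$ of one facet. Then it agrees with $A$ at every convex combination $\xi=\sum\lambda_j\xi_j$, because
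$$|F(\xi)-A\xi|^2=\sum\lambda_j\big(|F(\xi)-F(\xi_j)|^2-|\xi-\xi_j|^2\big)\le0.\tag{6}$$

For a probability measure $\mu$ on $\partial\Pi$, write $\operatorname{Var}_\mu f=\frac12\iint|f(\xi)-f(\eta)|^2\,d\mu\,d\mu$. If $\int F\,d\mu=0$, then
$$\operatorname{Var}_\mu F=\int|F|^2\,d\mu\ \ge\ \int|\xi-z|^2\,d\mu\ \ge\ \operatorname{Var}_\mu(\mathrm{id}).\tag{7}$$

With the notation of (R5), define $\Phi(\xi)=\sum\alpha_j(\xi)F(\pi_j)$ on $\Pi$. We claim that the linear homotopy from $F$ to $\Phi|_{\partial\Pi}$ avoids $0$.

Suppose $(1-t)F(\xi)+t\Phi(\xi)=0$ with $\xi\in\partial\Pi$ and $0<t\le1$. The measure $\mu=(1-t)\delta_\xi+t\sum\alpha_j(\xi)\delta_{\pi_j}$ is supported on one facet, where $F$ is 1-Lipschitz. By (7), $F$ preserves all distances in the support of $\mu$. Then (6) gives $F(\xi)=\Phi(\xi)$. So $F(\xi)=0$, a contradiction.

It follows that $\Phi|_{\partial\Pi}$ has nonzero degree, so $\Phi$ vanishes at an interior point $\xi_0$. For $\mu=\sum\alpha_j(\xi_0)\delta_{\pi_j}$, (R5) forces equality throughout (7). Thus $F(\pi_j)=A\pi_j$ for an affine map $A$ preserving edge lengths, and $|A\pi_j|=|\pi_j-z|$ for all $j$.

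The polynomial $|A\xi|^2-|\xi-z|^2$ therefore vanishes on every edge of $\Pi$. It has degree at most two, and every face of dimension at least two has at least three facets. By induction on dimension, it vanishes on every face, including $\Pi$ itself. So $A$ is an isometry with $Az=0$. By (6), $F=A$ on $\partial\Pi$. ∎

*Proof of Theorem C, part 1.* Put $g=e^u/|T'|$, and suppose $g$ is maximal at the interior vertex $v$. Then $g(v)>0$, so the pole $m=T^{-1}(\infty)$ differs from $v$.

Since $K$ is locally Delaunay, $p(L_v)$ triangulates the boundary of a convex polytope $\Pi$ [PS, Lemma 3.5]. By (2), the piecewise linear map $F$ with $F(p_a)=q_a$ is isometric on simplices. It has degree $\pm1$ about $0$, because $\phi(v)$ is an interior vertex of $K'$.

Let $z=(m-v)/|m-v|^2$, or $z=0$ if $m=\infty$. The function $|T'(a)|$ is proportional to $|a-m|^{-2}$ in the first case and constant in the second. Hence
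$$|p_a-z|^2=\frac{|T'(v)|}{|T'(a)|\,|a-v|^2},\qquad|q_a|^2=\frac{e^{u(v)-u(a)}}{|a-v|^2}.$$
So $|p_a-z|^2/|q_a|^2=g(a)/g(v)\le1$. By Lemma 5, $\mathrm{St}(v)$ is preserved and $g$ is constant on it.

The interior vertices are connected and their stars cover $V$. Therefore $g$ is a constant $c>0$, and the star of every interior vertex is preserved. On each such star,
$$|\phi(a)-\phi(b)|=c\,|Ta-Tb|.$$
So there is a similarity $H_v$ with $H_v\circ\phi=T$ on $\mathrm{St}(v)$. For adjacent interior vertices these similarities agree on an $n$-simplex of $K'$. Hence they all equal one similarity $H$, and $\phi=H^{-1}\circ T$.

*Part 2.* By the Pinkall–Springborn theorem, $\phi$ agrees with a Möbius transformation $T$ on the vertices of $K_0$. By (M), $g=e^u/|T'|$ equals $1$ on these vertices, at least one of which is interior. The remaining vertices are interior and finite in number. So $g$ attains its maximum at an interior vertex, and part 1 applies. ∎

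## 8. Proof of Proposition D

We construct a planar example and rotate it about an axis.

Let $\mathbb H=\{(\xi,\eta):\eta>0\}$ be the hyperbolic half-plane, with distance $d$. By a *disc* we mean a finite triangulation, by Euclidean triangles, of a closed polygonal disc in $\mathbb H$. A *flex* assigns velocities to the vertices so that the hyperbolic distance between the ends of each edge is preserved to first order.

**Step 1: closing a boundary vertex.** Let $w$ be a boundary vertex of a disc with a flex, and let $w_1,w_2$ be its neighbours along the boundary. On $\{w,w_i\}$ the flex agrees with a Killing field $X_i$. The difference $X_1-X_2$ vanishes at $w$, so it is orthogonal to all geodesics through $w$.

Fill the exterior angle at $w$ with triangles $wc_jc_{j+1}$, $0\le j\le m$. Here $c_0=w_1$, $c_{m+1}=w_2$, and $c_1,\dots,c_m$ are new points so close to $w$ that the result is again a disc.

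We can arrange that two consecutive new points $c_l,c_{l+1}$ lie on one non-vertical geodesic ray from $w$. Indeed, such a ray is a circular arc, so two of its points near $w$ are seen from $w$ in distinct, nearby directions.

Move $c_1,\dots,c_l$ by $X_1$ and $c_{l+1},\dots,c_m$ by $X_2$. The only edge to check is $c_lc_{l+1}$. Its length is preserved to first order, because $X_1-X_2$ is orthogonal to the geodesic through its ends. So the flex extends, and $w$ has become interior.

**Step 2: a flex that is nontrivial far from the boundary.** Start with a Euclidean triangle $abc$ whose vertices lie on one semicircular geodesic. Give $a$ and $c$ zero velocity, and give $b$ a nonzero velocity normal to the geodesic. This is a flex that is not induced by a Killing field.

Close boundary vertices in order of their graph distance from $b$. When all vertices at distance less than $j$ are interior, Step 1 creates vertices only at distance greater than $j$. After finitely many steps, all vertices within distance $k$ of $b$ are interior.

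**Step 3: two realizations.** We use the classical de-averaging trick from rigidity theory. Represent the vertices and velocities in the hyperboloid model by $h_i,\dot h_i$. Let $h_i^\pm$ be $h_i\pm t\dot h_i$, normalized. The two normalizing factors are equal. So for small $t>0$,
$$d(h_i^+,h_j^+)=d(h_i^-,h_j^-)\iff\langle\dot h_i,h_j\rangle+\langle h_i,\dot h_j\rangle=0.$$
We obtain discs $D^+$ and $D^-$ with the same combinatorics and the same hyperbolic distances along edges.

Some pair in $\mathrm{St}(b)$ has different distances in $D^+$ and $D^-$. Indeed, $b$ is interior to the convex hull of its neighbours, so $\mathrm{St}(b)$ does not lie on a geodesic. If the right-hand equation held for all its pairs, the flex would agree on $\mathrm{St}(b)$ with a Killing field. This already fails on $\{a,b,c\}$.

**Step 4: rotation.** Let $\Sigma\subset\mathbb R^{n-1}$ be a regular simplex whose vertices $s_1,\dots,s_n$ are unit vectors. The map
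$$((\xi,\eta),s)\mapsto(\xi,\eta s)$$
is a homeomorphism from $\mathbb H\times\partial\Sigma$ onto $\mathbb R^n$ minus a line.

It takes the product of a triangle $\Delta$ and a facet of $\Sigma$ to a convex polytope with the same face structure. To see this, write $\eta s=\sum t_js_j$, summing over the vertices of the facet. The image is then given by the linear conditions $t_j\ge0$ and $(\xi,\sum t_j)\in\Delta$.

Thus $D^\pm\times\partial\Sigma$ give isomorphic polytopal complexes. Order their vertices in the same way, with $v=(b,s_1)$ first. Let $K$ and $K'$ be their pulling triangulations, in which each cell is recursively coned from its first vertex. These triangulations are isomorphic; let $\phi$ be the isomorphism.

Every edge of $K$ projects to an edge or a vertex of $D^+$. So all vertices within distance $k$ of $v$ are interior. Moreover, $\mathrm{St}(v)$ contains $\mathrm{St}(b)\times\{s_1\}$.

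For unit vectors $s,\tilde s$ we have
$$|(\xi,\eta s)-(\tilde\xi,\tilde\eta\tilde s)|^2=\eta\tilde\eta\left(4\sinh^2\frac{d\big((\xi,\eta),(\tilde\xi,\tilde\eta)\big)}2+|s-\tilde s|^2\right).$$
Put $e^u=\eta^-/\eta^+$. A pair of vertices of $K$ is then preserved exactly when its projection has the same hyperbolic distance in $D^+$ and $D^-$. Hence $\phi$ is a conformal equivalence, but $\mathrm{St}(v)$ is not preserved. By (M), $\phi$ is not Möbius on $\mathrm{St}(v)$. ∎
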